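\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\adeg}{\overline{\deg}}
\newcommand{\ACC}{\mathrm{ACC}^0}
\newcommand{\Maj}{\mathrm{Maj}}
\newcommand{\OR}{\mathrm{OR}}

\title{Torus polynomials of bounded degree:\\ structure, and a sharp threshold for error reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Torus polynomials were introduced by Bhrushundi, Hosseini, Lovett and Rao as a route to $\ACC$ lower bounds. We describe the Boolean functions that they approximate in bounded degree, with no assumption of symmetry. After boundedly many queries, such a function depends only on one polynomial modulo a bounded integer. If the error is at most $1/8$, it becomes an XOR of polynomials over prime fields. Consequently, error $1/8$ can be reduced to any $\delta$ with degree $O_d(\log(1/\delta))$, where $d$ is the original degree, and this fails for every constant larger than $1/8$. We also settle the dimension-free forms of two other problems of these authors. Finally, we show that a torus polynomial approximating MAJORITY with any constant error below $1/4$ has superpolynomially many monomials.
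\end{abstract}

\section{Introduction}

The lower bounds of Razborov \cite{Raz} and Smolensky \cite{Smo} rest on two facts. Constant-depth circuits with $\mathrm{MOD}_p$ gates are close to low-degree polynomials over $\F_p$, and we understand such polynomials well enough to show that MAJORITY is far from them. For $\ACC$, where the modulus may be composite, no argument of this kind is known. The lower bounds that we have for this class \cite{Wil,MW} go through satisfiability algorithms.

Bhrushundi, Hosseini, Lovett and Rao \cite{BHLR} supplied the analogue of the first fact. They showed that every function in $\ACC$ is approximated pointwise by a real polynomial of polylogarithmic degree, evaluated modulo one. The analogue of the second fact is missing, and basic questions about the model are open.

The difficulty is that an approximating polynomial is hard to recognize. Its coefficients are arbitrary real numbers, and it may mix several characteristics. The standard test takes an alternating sum over a subcube of dimension $d+1$. This multiplies the error by $2^{d+1}$, so it says nothing about a polynomial of degree $d$ whose error is much larger than $2^{-d}$.

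In this paper we prove a structure theorem that holds for every error below $1/4$, with constants that depend on the degree and the error but not on the number of variables. We then use it to answer three questions from \cite{BHLR} in their dimension-free form, and to bound the size of approximations of MAJORITY. We do not obtain a new lower bound against $\ACC$. Section~\ref{sec:limits} says where our results stop.

\subsection{Torus polynomials}

Let $\T=\R/\Z$, and let $\|z\|$ be the distance from $z\in\T$ to $0$. For an abelian group $G$, every function $P:\zo^n\to G$ has a unique expansion
$$P(x)=\sum_{S\subseteq[n]}P_S\prod_{i\in S}x_i,\qquad P_S=\sum_{T\subseteq S}(-1)^{|S|-|T|}P(1_T)\in G.$$
Its degree is the largest $|S|$ with $P_S\ne0$. When $G=\T$ we call $P$ a \emph{torus polynomial}. We write $|x|$ for Hamming weight, and $q_p$ for the largest power of the prime $p$ that divides $q$. Logarithms are to base $2$.

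\begin{definition}[\cite{BHLR}]
For $f:\zo^n\to\zo$ and $\alpha\in\T$, let $\adeg_\eps(f;\alpha)$ be the least degree of a torus polynomial $P$ with $\|P(x)-\alpha f(x)\|\le\eps$ for all $x$. The \emph{toroidal $\eps$-approximation degree} of $f$ is $\adeg_\eps(f)=\adeg_\eps(f;1/2)$.
\end{definition}

The constant $1/4$ approximates every function with error $1/4$, so the range of interest is $\eps<1/4$. Our main result covers all of it.

\begin{theorem}[Structure theorem]\label{thm:structure}
For every $d\ge1$ and $0<\eps<1/4$ there is a constant $C$ with the following property. If $f:\zo^n\to\zo$ has $\adeg_\eps(f)\le d$, then there are an integer $q\le C$, an integer polynomial $Q$ of degree at most $d$, and a decision tree of depth at most $C$, such that:
\begin{enumerate}
\item On each leaf, $f(x)=h(Q(x)\bmod q)$ for some function $h:\Z_q\to\zo$.
\item If $\eps\le1/8$, then on each leaf there are functions $h_p:\Z_{q_p}\to\zo$ with
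$$f(x)=\bigoplus_{p\mid q}h_p\bigl(Q(x)\bmod q_p\bigr).$$
\end{enumerate}
\end{theorem}

Here and below, $p$ ranges over primes. The first item shows that a family of bounded toroidal degree lies in $\ACC$. So in bounded degree the approximation theorem of \cite{BHLR} has a converse. In the second item, each summand is a polynomial of bounded degree over $\F_p$, and every function of this form has bounded toroidal degree. This gives an exact characterization for errors up to $1/8$.

\subsection{Comparison with real polynomials}

Nisan and Szegedy \cite{NS} showed that a Boolean function has bounded real approximate degree exactly when it has a decision tree of bounded depth. Theorem~\ref{thm:structure} is the toroidal counterpart of this statement.

Over the reals, constant error can be reduced to $\delta$ at the cost of a factor $O(\log(1/\delta))$ in the degree. It was asked in \cite{BHLR} what happens on the torus. The answer depends on the starting error.

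\begin{theorem}[Error reduction]\label{thm:amp}\leavevmode
\begin{enumerate}
\item For every $d$ there is a constant $C$ such that $\adeg_{1/8}(f)\le d$ implies $\adeg_\delta(f)\le C\log(1/\delta)$ for all $0<\delta<1/4$.
\item Let $f_n(x)=1$ if $6$ divides $|x|$, and $f_n(x)=0$ otherwise. Then $\adeg_\eps(f_n)$ is bounded for each $\eps>1/8$, but $\adeg_{1/8}(f_n)\to\infty$.
\end{enumerate}
\end{theorem}

Two more problems in \cite{BHLR} concern the robustness of the definition. One asks whether $\max_\alpha\adeg_\eps(f;\alpha)$ is controlled by $\adeg_\eps(f)$, and whether it is controlled by $\max_\alpha\adeg_{0.1}(f;\alpha)$. The other asks for a minimax theorem: does approximation on average under every distribution give pointwise approximation? For bounds independent of $n$, the three answers are no, yes and no.

\begin{theorem}\label{thm:alpha}
Fix $0<\eps<1/8$.
\begin{enumerate}
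\item There are functions $g_n$ with $\adeg_\delta(g_n)=O(\log(1/\delta))$ for all $0<\delta<1/4$, but $\adeg_\eps(g_n;1/4)\to\infty$.
\item For every $d$ there is a constant $C$ such that, if $\adeg_\eps(f;1/2)\le d$ and $\adeg_\eps(f;1/4)\le d$, then $\adeg_\delta(f;\alpha)\le C\log(1/\delta)$ for all $\alpha$ and all $0<\delta<1/4$.
\item For every distribution $\nu$ on $\zo^n$, every $\alpha$ and every $0<\delta<1/4$, some torus polynomial $P$ of degree $O(\log^2(1/\delta))$ has $\E_{x\sim\nu}\|P(x)-\alpha\OR_n(x)\|\le\delta$. However, $\adeg_{\eps'}(\OR_n)\to\infty$ for every $\eps'<1/4$.
\end{enumerate}
\end{theorem}

\subsection{Comparison with earlier lower bounds}

Let $\Maj_n(x)=1$ if $|x|\ge n/2$, and $\Maj_n(x)=0$ otherwise. The lower bound for $\Maj_n$ in \cite{BHLR} applies to symmetric polynomials. For general polynomials, Krishan and Vishwanathan \cite{KV}, who also take up error reduction, proved a degree bound of $\Omega(\log(1/\eps))$ for AND, and hence for MAJORITY. For AND at inverse-polynomial error this is tight, by a construction of Osaki and Mori \cite{OM}. At constant error it does not grow with $n$.

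One can also ask how large the values of an approximating polynomial must be before reduction modulo one. The \emph{height} of a real polynomial $P$ is $\max_{x\in\zo^n}|P(x)|$. Answering a question from \cite{KV}, Wesonga \cite{Wes} showed that approximating $\Maj_n$ with error $1/8$ in degree $d$ requires height $B$ with $d(B+1)=\Omega(n)$. We make this bound superpolynomial.

\begin{theorem}\label{thm:size}
Fix $\eps<1/4$ and $\tau>0$. Let $P$ be a real multilinear polynomial with $\|P(x)-\Maj_n(x)/2\|\le\eps$ for all $x$.
\begin{enumerate}
\item $P$ has $n^{\omega(1)}$ monomials.
\item If $\deg P\le n^{1-\tau}$, then $P$ has height $n^{\omega(1)}$.
\end{enumerate}
If the error is at most $1/(10\sqrt n)$, the two bounds improve to $n^{(1/2-o(1))\log n}$ and $n^{(\tau/4-o(1))\log n}$, respectively.
\end{theorem}

For comparison, functions in $\ACC$ have approximations whose height and number of monomials are $n^{\polylog(n)}$, by the degree bounds of \cite{BHLR,OM}.

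Several of our tools are borrowed. Making a polynomial symmetric by Ramsey's theorem is an old idea in the study of composite moduli; see \cite{BBR,BS}. Lowering the degree by querying a hitting set is a standard argument in query complexity; see \cite{BW}. Lemma~\ref{lem:influence} is a known bound on $L_1$ influences \cite{BB,FHKL}. The use of random restrictions in Section~\ref{sec:size} follows Razborov and Wigderson \cite{RW}. Related results on polynomials with restricted values are due to Gopalan, Lovett and Shpilka \cite{GLS}, for Boolean functions of low degree in two characteristics, and to Karam \cite{Kar}, for polynomials over $\F_p$ that omit a value.

\subsection{Polylogarithmic degree}\label{sec:limits}

Our constants come from Ramsey's theorem and from compactness, and we give no explicit rate for them. They are of no use at polylogarithmic degree, which is the range that matters for $\ACC$. In particular, the versions of the three problems above in which factors of $\polylog(n)$ are free remain open.

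\begin{problem}
How fast must the constant $C$ in Theorem~\ref{thm:amp} grow with $d$?
\end{problem}

This problem is tied to the original goal. It is shown in \cite{BHLR} that the indicator of each Hamming layer has $\adeg_{1/8}\le\polylog(n)$. If $C$ were polynomial in $d$, we could reduce the error for each layer to $1/\mathrm{poly}(n)$ and add up the layers. This would approximate MAJORITY in polylogarithmic degree with inverse-polynomial error. So a superpolylogarithmic degree bound for MAJORITY at such an error would force $C$ to be superpolynomial.

\paragraph{Paper organization.}
Section~\ref{sec:arc} shows that a torus polynomial that misses an arc splits into a rational part and a bounded real part. Section~\ref{sec:structure} deduces Theorem~\ref{thm:structure}. Section~\ref{sec:amp} proves Theorems~\ref{thm:amp} and~\ref{thm:alpha}, and Section~\ref{sec:size} proves Theorem~\ref{thm:size}.

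\section{Torus polynomials that miss an arc}\label{sec:arc}

A polynomial that approximates a Boolean function never enters the arc $(\eps,1/2-\eps)$. In one variable, Weyl's theorem says that a polynomial that misses an arc has rational non-constant coefficients. On the cube there is a second kind of example, namely a real polynomial with small values. We show that these two kinds account for everything.

For $x\in\zo^n$ and $B\subseteq[n]$, let $x^B$ be $x$ with the coordinates in $B$ flipped. Given $x$ and pairwise disjoint sets $B_1,\dots,B_M$, the \emph{block restriction} of $P$ is the function
$$y\in\zo^M\ \longmapsto\ P\bigl(x^{\bigcup_{i:y_i=1}B_i}\bigr).$$
Its degree is at most $\deg P$, and its coefficient of $y_i$ is $P(x^{B_i})-P(x)$.

We use two classical facts.
\begin{itemize}
\item \emph{Ramsey's theorem.} For all $d,L,r$ there is a number $M=\mathcal R(d,L,r)$ such that, however the nonempty subsets of $[M]$ of size at most $d$ are colored with $r$ colors, there is a set of $L$ elements inside which the color of a subset depends only on its size.
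\item \emph{Markov's inequality.} A real univariate polynomial $u$ of degree at most $d$ satisfies $\max|u'|\le(2d^2/T)\max|u|$, both maxima being over $[0,T]$.
\end{itemize}

\begin{lemma}\label{lem:influence}
Let $R:\zo^n\to[-K,K]$ have degree at most $d$. For every $x$ and all pairwise disjoint sets $B_1,\dots,B_M$,
$$\sum_{i=1}^M|R(x^{B_i})-R(x)|\le4d^2K.$$
\end{lemma}
\begin{proof}
Pass to the block restriction. Its multilinear extension is bounded by $K$ on $[0,1]^M$. Let $I$ be the set of variables whose linear coefficient is positive, and let $u(s)$ be the value of the extension at $s\cdot1_I$. The sum of the positive linear coefficients is $u'(0)$, which is at most $2d^2K$ by Markov's inequality. The negative coefficients are handled in the same way.
\end{proof}

\subsection{Polynomials in one variable}

For $c=(c_0,\dots,c_d)\in\T^{d+1}$ and an integer $t\ge0$, write $U_c(t)=\sum_{j=0}^dc_j\binom tj\in\T$.

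\begin{lemma}\label{lem:univariate}
For every $d\ge1$ and $\lambda>0$ there is an integer $q\ge1$ with the following property. For every $\gamma>0$ there is $L\ge1$ such that, if $U_c(0),\dots,U_c(L)$ all lie outside some open arc of length $\lambda$, then $\|qc_1\|<\gamma$.
\end{lemma}
\begin{proof}
By changing $c_0$ we may fix the arc $I$. Let $\mathcal K_L$ be the set of $c$ with $U_c(t)\notin I$ for $0\le t\le L$, and let $\mathcal K=\bigcap_L\mathcal K_L$. These sets are compact. Let $\mathcal K'$ be the projection of $\mathcal K$ to the coordinates $(c_1,\dots,c_d)$.

By Weyl's theorem \cite{Weyl}, a real polynomial with an irrational non-constant coefficient is equidistributed modulo one on the positive integers. Hence every point of $\mathcal K'$ is rational.

We claim that $\mathcal K'$ is finite. Otherwise it has an accumulation point $(c_1,\dots,c_d)\in\mathcal K'$. So there are points $c^{(\nu)}\in\mathcal K$ with $c^{(\nu)}_j=c_j+\delta_{\nu,j}$ for $j\ge1$, where the real vectors $\delta_\nu$ are nonzero and tend to $0$. Choose $m\ge1$ such that $\sum_{j\ge1}c_j\binom{ms}{j}=0$ for all integers $s$, and put $D_\nu(t)=\sum_{j\ge1}\delta_{\nu,j}\binom tj$. Then
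$$U_{c^{(\nu)}}(ms)=c_0^{(\nu)}+D_\nu(ms)\pmod 1.$$
The real polynomial $D_\nu$ is non-constant and vanishes at $0$. Let $T_\nu$ be the least positive real number with $|D_\nu(T_\nu)|=1$. Since $\delta_\nu\to0$, we have $T_\nu\to\infty$. By Markov's inequality, $|D_\nu'|\le2d^2/T_\nu$ on $[0,T_\nu]$. So the numbers $D_\nu(ms)$ with $0\le ms\le T_\nu$ go from $0$ to $\pm1+o(1)$ in steps of size $o(1)$. For large $\nu$ it follows that some $U_{c^{(\nu)}}(ms)$ lies in $I$. This is a contradiction, and the claim is proved.

Let $q$ be a common denominator for the points of $\mathcal K'$. The open set $\{c:\|qc_1\|<\gamma\}$ contains $\mathcal K$. By compactness it contains $\mathcal K_L$ for some $L$.
\end{proof}

\subsection{Polynomials on the cube}

\begin{definition}
Let $M:(0,\infty)\to\{1,2,\dots\}$. A torus polynomial $P$ is \emph{stable with modulus $M$} if, for every $\gamma>0$ and every $x$, any family of pairwise disjoint sets $B$ with $\|P(x^B)-P(x)\|>\gamma$ has fewer than $M(\gamma)$ members.
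\end{definition}

\begin{lemma}\label{lem:stable}
For every $d\ge1$ and $\lambda>0$ there are an integer $q\ge1$ and a modulus $M$ such that the following holds. If a torus polynomial $P$ of degree at most $d$ misses an open arc of length $\lambda$, then $qP$ is stable with modulus $M$.
\end{lemma}
\begin{proof}
Take $q$ from Lemma~\ref{lem:univariate} for arcs of length $\lambda/3$. Given $\gamma$, take $L$ from the same lemma. Partition $\T$ into $r$ arcs of length at most $2^{-L}\lambda/3$, and set $M(\gamma)=\mathcal R(d,L,r)$.

Fix $x$ and pairwise disjoint sets $B_1,\dots,B_{M(\gamma)}$. Color each nonempty set of at most $d$ indices by the arc that contains the corresponding coefficient of the block restriction of $P$. Let $J$ be a set of $L$ indices given by Ramsey's theorem. Put $c_0=P(x)$. For $1\le j\le d$, let $c_j$ be the coefficient of some $j$-element subset of $J$, or $0$ if $j>L$.

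Flipping $t$ of the blocks indexed by $J$ gives a value of $P$ within $\lambda/3$ of $U_c(t)$. So $U_c(0),\dots,U_c(L)$ miss the middle third of the arc missed by $P$. Hence $\|qc_1\|<\gamma$. But $c_1=P(x^{B_i})-P(x)$ for some $i$.
\end{proof}

The \emph{canonical lift} of a torus polynomial $P$ is the real multilinear polynomial whose coefficients are the representatives of the $P_S$ in $[-1/2,1/2)$. The next lemma is the main step of this section.

\begin{lemma}\label{lem:lift}
For every $d\ge0$ and every modulus $M$ there is a constant $K$ such that the following holds. If $P$ has degree at most $d$ and is stable with modulus $M$, then its canonical lift has height at most $K$.
\end{lemma}
\begin{proof}
We use induction on $d$. For $d=0$ take $K=1/2$. Let $d\ge1$, and let $R$ be the canonical lift of $P$ with its constant term removed.

Write $\partial_iP=P|_{x_i=1}-P|_{x_i=0}$. This polynomial has degree at most $d-1$, and it is stable with modulus $\gamma\mapsto2M(\gamma/2)$. Its canonical lift is $\partial_iR$. By induction there is $K'$, depending only on $d$ and $M$, such that $|\partial_iR|\le K'$ for all $i$.

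Let $H$ be the height of $R$, attained at $1_V$. Put $\gamma=2^{-d-2}$ and $M_0=M(\gamma)$. We will show that if $H$ is too large, then $V$ has $M_0$ disjoint subsets on which $R$ is large, and that this contradicts stability.

Let $W\subseteq V$ contain each element independently with probability $\rho$, and let $Y=R(1_W)$. Then $\varphi(\rho)=\E Y$ is a polynomial of degree at most $d$ with $|\varphi(1)|=H$. All norms on such polynomials are equivalent. So there is a constant $c=c(d,M_0)>0$ and a value $\rho\in[0,1/M_0]$ with $|\varphi(\rho)|\ge cH$. Fix this $\rho$. By the Efron--Stein inequality and Lemma~\ref{lem:influence},
$$\mathrm{Var}(Y)\le\E\sum_{i\in V}\bigl(\partial_iR(1_W)\bigr)^2\le K'\,\E\sum_{i\in V}|\partial_iR(1_W)|\le4d^2K'H.$$
Suppose that $H>\max\{2/c,\ 16d^2K'M_0/c^2\}$. Chebyshev's inequality gives
$$\Pr\bigl[|Y|<cH/2\bigr]\le\frac{16d^2K'}{c^2H}<\frac1{M_0}.$$
Since $\rho M_0\le1$, we can sample pairwise disjoint sets $W_1,\dots,W_{M_0}$, each distributed as $W$. By a union bound, some outcome has $|R(1_{W_j})|\ge cH/2>1$ for all $j$.

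We claim that each $W_j$ contains a set $B$ with $\|P(1_B)-P(0)\|>\gamma$. Suppose not. For $y$ supported in $W_j$, let $\eta(y)\in[-\gamma,\gamma]$ represent $P(y)-P(0)$. The alternating sum of $\eta$ over any $(d+1)$-dimensional subcube is an integer of absolute value at most $2^{d+1}\gamma=1/2$. So it is zero, and $\eta$ has degree at most $d$. For $1\le|S|\le d$, the coefficient $\eta_S$ represents $P_S$ and has $|\eta_S|\le2^d\gamma=1/4$. Hence $\eta_S=R_S$. Thus $R(1_{W_j})=\eta(1_{W_j})$ has absolute value at most $\gamma$, which is false.

The claim gives $M_0$ pairwise disjoint sets that violate stability at the point $0$. So $H$ is at most the stated maximum, and we take $K$ to be this maximum plus $1/2$.
\end{proof}

\begin{corollary}\label{cor:weyl}
For every $d\ge1$ and $\lambda>0$ there are $q$ and $K$ such that every torus polynomial $P$ of degree at most $d$ that misses an open arc of length $\lambda$ can be written as
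$$P=Q+R\pmod1.$$
Here $Q$ has coefficients in $\frac1q\Z/\Z$, the polynomial $R$ is real and has height at most $K$, and both have degree at most $d$.
\end{corollary}
\begin{proof}
By Lemmas~\ref{lem:stable} and~\ref{lem:lift}, the canonical lift $R'$ of $qP$ has bounded height. Take $R=R'/q$ and $Q=P-R$. Then $qQ=0$.
\end{proof}

\section{Boolean functions of bounded toroidal degree}\label{sec:structure}

Two tasks remain. We must separate the primes in $Q$ from each other, and we must remove $R$. To handle several values of $\alpha$ together, we work with $k$-tuples of polynomials. Put
$$G=\bigl(\tfrac1q\Z/\Z\bigr)^k,\qquad G_p=\bigl(\tfrac1{q_p}\Z/\Z\bigr)^k,\qquad m=q\cdot d!.$$
Then $G=\bigoplus_{p\mid q}G_p$. For $a\in G$ we write $a_p$ for its component in $G_p$. In the same way, a polynomial $Q:\zo^n\to G$ of degree at most $d$ is the sum of its components $Q_p$, each of degree at most $d$.

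\subsection{Separating the primes}

We begin with two standard facts.

\begin{lemma}\label{lem:lucas}
For every $h:G_p\to\zo$, the function $h\circ Q_p$ has degree at most $D=kdq$ over $\F_p$.
\end{lemma}
\begin{proof}
Each coordinate of $Q_p$ has the form $N(x)/q_p$, where $N$ is a sum of monomials of degree at most $d$, with repetitions. By Lucas's theorem, digit $j$ of $N(x)$ in base $p$ is $\binom{N(x)}{p^j}\bmod p$. This is the elementary symmetric polynomial of degree $p^j$ in those monomials, so it has degree at most $dp^j$. The function $h\circ Q_p$ depends only on the digits with $p^j<q_p$, and it is a polynomial of degree at most $p-1$ in each of them. The total degree is at most $kd(q_p-1)$.
\end{proof}

\begin{lemma}\label{lem:ramsey}
Given a point $x$ and $\mathcal R(d,L,q^k)$ pairwise disjoint sets, we can select $L$ of them with the following property. After flipping any $t$ of the selected sets in $x$, the value of $Q_p$ depends only on $t\bmod m_p$, for every $p\mid q$.
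\end{lemma}
\begin{proof}
Color the sets of indices by the coefficients of the block restriction of $Q$. By Ramsey's theorem we can select $L$ blocks such that flipping any $t$ of them gives the value $\sum_{j\le d}c_j\binom tj$, with $c_j\in G$. Now $j!\binom tj$ is an integer polynomial in $t$, and $j!$ divides $d!$. So $t\equiv t'\pmod{m_p}$ implies $\binom tj\equiv\binom{t'}j\pmod{q_p}$.
\end{proof}

For a subcube $\sigma$, let $A_\sigma=\{a\in G:a_p\in Q_p(\sigma)\text{ for all }p\mid q\}$. This set contains $Q(\sigma)$. The next lemma says that after a few queries, every element of $A_\sigma$ can be reached from any starting point, with almost no change in $R$.

\begin{lemma}\label{lem:independent}
Let $Q:\zo^n\to G$ and $R:\zo^n\to[-K,K]^k$ have degree at most $d$, and let $\beta>0$. There is a decision tree, of depth bounded in terms of $d,k,q,K,\beta$, such that each leaf $\sigma$ has the following property. For every $x\in\sigma$ and $a\in A_\sigma$ there is $x'\in\sigma$ with
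$$Q(x')=a\qquad\text{and}\qquad\max_i|R_i(x')-R_i(x)|\le\beta.$$
\end{lemma}
\begin{proof}
Let $N=\lceil4d^2Kkq/\beta\rceil$ and $M=N\cdot\mathcal R(d,m,q^k)$. Call a subcube $\sigma$ \emph{robust} if the following holds for every $p\mid q$, every $b\in Q_p(\sigma)$ and every $x\in\sigma$ with $Q_p(x)\ne b$: there are $M$ pairwise disjoint sets $B$ of free coordinates with $Q_p(x^B)=b$.

We first build a tree whose leaves are robust. For $b\in G_p$, let $I_{p,b}$ be the indicator of $Q_p=b$. It has degree at most $D$ over $\F_p$, by Lemma~\ref{lem:lucas}. Suppose that the current subcube $\sigma$ is not robust, as witnessed by $p$, $b$ and $x$. Expand $I_{p,b}|_\sigma$ in the variables that record which coordinates differ from $x$. This polynomial is nonzero and has no constant term.

If $B$ is an inclusion-minimal monomial of this polynomial, then $I_{p,b}(x^B)\ne0$, so $Q_p(x^B)=b$. Hence a maximal family of pairwise disjoint minimal monomials has fewer than $M$ members. Let $T$ be its union, so that $|T|<MD$. Every monomial contains a minimal one, and therefore meets $T$. We query the coordinates in $T$. On every branch the degree of $I_{p,b}$ drops, where the zero polynomial has degree $-1$, and the degrees of the other indicators do not increase. There are at most $q^k$ pairs $(p,b)$. So every branch reaches a robust subcube within $q^k(D+1)$ rounds.

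Now let $\sigma$ be robust and $x\in\sigma$. We show how to change one component $Q_p$ to any other value $b\in Q_p(\sigma)$ while keeping all other components fixed. Choose $1\le s\le m$ with
$$s\equiv1\pmod{m_p},\qquad s\equiv0\pmod{m/m_p}.$$
Split the $M$ sets given by robustness into $N$ groups of size $\mathcal R(d,m,q^k)$. In each group, apply Lemma~\ref{lem:ramsey} with $L=m$, and let $B$ be the union of $s$ of the selected sets. For $Q_p$, flipping $s$ sets has the same effect as flipping one, so $Q_p(x^B)=b$. For every other component it has the same effect as flipping none.

This gives $N$ pairwise disjoint sets $B$, each of which makes the required change. By Lemma~\ref{lem:influence}, one of them satisfies
$$\sum_{i=1}^k|R_i(x^B)-R_i(x)|\le\frac{4d^2Kk}{N}\le\frac\beta q.$$
The new point is again in $\sigma$. Repeating the step for each of the at most $q$ primes proves the lemma.
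\end{proof}

\subsection{Removing the real part}

We use the theorem that a Boolean function that is approximated within $1/3$ by a real polynomial of degree $r$ has a decision tree of depth $O(r^6)$ \cite{NS,BBCMW}.

\begin{lemma}\label{lem:main}
Fix $d\ge1$, $\eps>0$, and $\alpha_1,\dots,\alpha_k\in\T$ with $\|\alpha_i\|>2\eps$. There is an integer $q$, divisible by $6$, such that for every $\beta>0$ there is a constant $C$ with the following property.

Suppose that $\adeg_\eps(f;\alpha_i)\le d$ for all $i$. Then there are a polynomial $Q:\zo^n\to G$ of degree at most $d$ and a decision tree of depth at most $C$ such that each leaf $\ell$ has a product set $A=\prod_{p\mid q}A_p\subseteq G$, a function $F:A\to\zo$ and a point $\rho\in\T^k$ satisfying:
\begin{enumerate}
\item For all $x\in\ell$, we have $Q(x)\in A$ and $f(x)=F(Q(x))$.
\item For all $a\in A$ and all $i$, we have $\|\rho^{(i)}+a^{(i)}-\alpha_iF(a)\|\le\eps+\beta$, where the superscript denotes the $i$-th of the $k$ coordinates.
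\end{enumerate}
\end{lemma}
\begin{proof}
Let $P_i$ approximate $\alpha_if$. It misses an open arc of length $\|\alpha_i\|-2\eps$. Apply Corollary~\ref{cor:weyl} to each $P_i$, and let $q$ be a common multiple of $6$ and the resulting denominators. This gives $(P_1,\dots,P_k)=Q+R$, with $Q:\zo^n\to G$ and $R:\zo^n\to[-K,K]^k$. By decreasing $\beta$ we may assume that
$$\kappa=\|\alpha_1\|-2\eps-2\beta>0.$$

Let $\sigma$ be a leaf of the tree from Lemma~\ref{lem:independent}, and put $A=A_\sigma$. For $x\in\sigma$ and $a\in A$, take $x'$ as in that lemma and define $F_x(a)=f(x')$. Then
\begin{equation}\label{eq:pattern}
\|R_i(x)+a^{(i)}-\alpha_iF_x(a)\|\le\eps+\beta\qquad\text{for all }i.
\end{equation}
Since $\kappa>0$, the case $i=1$ determines $F_x(a)$ uniquely. In particular, $F_x(Q(x))=f(x)$.

It remains to make $F_x$ independent of $x$. Fix $a\in A$. By \eqref{eq:pattern}, if $F_x(a)\ne F_y(a)$ then $|R_1(x)-R_1(y)|\ge\kappa$. Let $Z=\{R_1(x):x\in\sigma,\ F_x(a)=1\}$, and define
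$$u(z)=\max\{0,\ 1-\mathrm{dist}(z,Z)/\kappa\},$$
with $u=0$ if $Z$ is empty. Then $u(R_1(x))=F_x(a)$ on $\sigma$, and $u$ is $(1/\kappa)$-Lipschitz. A Bernstein polynomial of degree $O(1+K^2/\kappa^2)$ approximates $u$ within $1/3$ on $[-K,K]$. Composing it with $R_1$, we see that the Boolean function $x\mapsto F_x(a)$ has bounded real approximate degree on $\sigma$. So it has a decision tree of bounded depth.

Run these trees for all of the at most $q^k$ elements $a\in A$. On each resulting leaf $\ell$, the function $F_x$ is the same for all $x\in\ell$. Choose $x_0\in\ell$, and set $F=F_{x_0}$ and $\rho=R(x_0)$.
\end{proof}

\subsection{Small error}

The bound on the error constrains the mixed differences of $F$. Fix $b\in A$. For $a\in A$ and $p\mid q$, write $a=b+u+w$, where $u=a_p-b_p\in G_p$ and $w$ has zero component in $G_p$. Since $A$ is a product set, $b+u$ and $b+w$ lie in $A$. Define
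$$\Delta(a,p)=F(b)-F(b+u)-F(b+w)+F(b+u+w).$$
Also let $\phi_p(a_p)=F(b+a_p-b_p)-F(b)$. Then $F(a)=F(b+w)+\phi_p(a_p)+\Delta(a,p)$. Apply this to one prime after another. If all $\Delta(a,p)$ vanish, we get
\begin{equation}\label{eq:additive}
F(a)=F(b)+\sum_{p\mid q}\phi_p(a_p)\qquad\text{for all }a\in A.
\end{equation}
If they are all even, we get \eqref{eq:additive} modulo $2$.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Apply Lemma~\ref{lem:main} with $k=1$ and $\alpha_1=1/2$, and identify $G$ with $\Z_q$. This gives the first item.

For the second item we may assume that $\eps=1/8$. Take $\beta=1/(30q)$. It is enough to show that every $\Delta(a,p)$ is even, since $\phi_p$ depends only on the residue modulo $q_p$, and the constant $F(b)$ can be absorbed into $h_2$.

Suppose that $\Delta(a,p)$ is odd. For $s,t\in\zo$, let $e_{st}$ be the real number of absolute value at most $1/8+\beta$ that represents
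$$\rho+b+su+tw-\tfrac12F(b+su+tw).$$
Then $e_{00}-e_{10}-e_{01}+e_{11}$ is congruent to $1/2$ modulo one, so it equals $\pm1/2$. By symmetry, suppose that it equals $1/2$. Each of the four numbers $e_{00},-e_{10},-e_{01},e_{11}$ is at most $1/8+\beta$, so each is at least $1/8-3\beta$.

In $\T$ we have $2u=2(e_{10}-e_{00})$, so $\|2u-1/2\|\le12\beta<1/(2q)$. Both $2u$ and $1/2$ are multiples of $1/(2q)$, and therefore $2u=1/2$. In the same way $2w=1/2$. So $u$ and $w$ both have even order. But the order of $u$ is a power of $p$, and the order of $w$ is coprime to $p$. This is a contradiction.
\end{proof}

If $f/4$ can also be approximated, only one prime survives on each leaf.

\begin{corollary}\label{cor:oneprime}
For every $d\ge1$ and $0<\eps<1/8$ there is a constant $C$ such that the following holds. If $\adeg_\eps(f;1/2)\le d$ and $\adeg_\eps(f;1/4)\le d$, then there is a decision tree of depth at most $C$ such that, on each leaf, $f$ agrees with a Boolean function of degree at most $C$ over some prime field.
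\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:main} with $(\alpha_1,\alpha_2)=(1/2,1/4)$ and with $\beta$ so small that $4(\eps+\beta)<1/2$. An alternating sum of four instances of the second item of the lemma gives $\|\alpha_i\Delta(a,p)\|<1/2$ for $i=1,2$. Now $\Delta(a,p)\in\{0,\pm1,\pm2\}$. The case $i=1$ excludes $\pm1$, and the case $i=2$ excludes $\pm2$. So \eqref{eq:additive} holds over the integers.

The only possible nonzero value of $\phi_p$ is $1-2F(b)$. If two of the $\phi_p$ were not identically zero, then $F$ would take the value $2-3F(b)\notin\zo$. So $F$ depends on only one component, and Lemma~\ref{lem:lucas} completes the proof.
\end{proof}

\section{Error reduction and its limits}\label{sec:amp}

The upper bounds in this section use the following consequence of modulus amplification.

\begin{lemma}[\cite{BHLR}]\label{lem:field}
If $g:\zo^n\to\zo$ has degree at most $D$ over a prime field, then $\adeg_\delta(g;\alpha)=O(D\log(1/\delta))$ for every $\alpha\in\T$ and $0<\delta<1/2$.
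\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:amp}]
For the first item, apply Theorem~\ref{thm:structure} with $\eps=1/8$. Let $1_\ell$ be the indicator of the leaf $\ell$, which is an integer polynomial of bounded degree. Then
$$\frac f2=\sum_\ell1_\ell\cdot\sum_{p\mid q}\frac{g_{\ell,p}}2\pmod1,$$
where each $g_{\ell,p}$ is Boolean and has degree at most $dq$ over $\F_p$, by Lemma~\ref{lem:lucas}. Use Lemma~\ref{lem:field} to replace each $g_{\ell,p}/2$ by an approximation with error $\delta/q$. Only one leaf contributes at each input, so the total error is at most $\delta$. The degree is $O_d(\log(1/\delta))$.

For the second item, let $a(x)$ and $b(x)$ be the indicators of $2\mid|x|$ and $3\mid|x|$. They have degree $1$ over $\F_2$ and degree at most $2$ over $\F_3$, respectively, and $f_n=ab$. The function $a/4+b/4-1/8$ is at distance exactly $1/8$ from $f_n/2$ at every point. Applying Lemma~\ref{lem:field} to $a/4$ and $b/4$ shows that $\adeg_\eps(f_n)$ is bounded for each $\eps>1/8$.

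Now suppose that $\adeg_{1/8}(f_n)\le d$ and that $n$ is large in terms of $d$. Take any leaf of the tree from Theorem~\ref{thm:structure}. Recall from the proof that $6\mid q$. The leaf contains a point $x$ with $6\mid|x|$ and with at least $\mathcal R(d,2m,q)$ free coordinates equal to $0$. Apply Lemma~\ref{lem:ramsey} to these coordinates, with $L=2m$. Choose $0\le t_2,t_3<m$ with
$$t_p\equiv1\pmod{m_p},\qquad t_p\equiv0\pmod{m/m_p}\qquad(p=2,3).$$
Consider four points obtained from $x$ by flipping $0$, $t_2$, $t_3$ and $t_2+t_3$ of the selected coordinates. For every $p$, these four numbers form two congruent pairs modulo $m_p$. So the XOR of $h_p(Q\bmod q_p)$ over the four points is $0$, and hence the same is true of $f_n$. But $f_n$ takes the values $1,0,0,0$ on them. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:or}
For every $0<\eps<1/4$, we have $\adeg_\eps(\OR_n)\to\infty$ and $\adeg_\eps(\Maj_n)\to\infty$.
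\end{lemma}
\begin{proof}
Suppose that $\adeg_\eps(\OR_n)\le d$ and that $n$ is large in terms of $d$ and $\eps$. Consider the leaf that contains $0$ in Theorem~\ref{thm:structure}. By Lemma~\ref{lem:ramsey} with $L=m$, there are $m$ free coordinates that can be flipped together without changing $Q\bmod q$. But flipping them changes the value of $\OR_n$. This proves the first statement. The second follows because fixing $\lceil n/2\rceil-1$ inputs of $\Maj_n$ to $1$ leaves $\OR_{\lfloor n/2\rfloor+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
For the first item, let $g_n=a\oplus b$, with $a$ and $b$ as above. Since $g_n/2=a/2+b/2$ modulo one, Lemma~\ref{lem:field} gives the upper bound. We also have the identity
$$\frac{ab}2=\frac a4+\frac b4-\frac{g_n}4.$$
So a bounded-degree approximation of $g_n/4$ with error $\eps<1/8$ would give a bounded-degree approximation of $ab/2$ with error $1/8$. For large $n$ this contradicts Theorem~\ref{thm:amp}.

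For the second item, Corollary~\ref{cor:oneprime} gives $\alpha f=\sum_\ell1_\ell\cdot\alpha g_\ell$, where each $g_\ell$ has bounded degree over a prime field. Apply Lemma~\ref{lem:field} to each $\alpha g_\ell$.

For the third item, take the OR of $\lceil\log(2/\delta)\rceil$ uniformly random parities, as in \cite{Raz}. At each input this differs from $\OR_n$ with probability at most $\delta/2$. By averaging, some fixed choice $g$ has $\Pr_{x\sim\nu}[g(x)\ne\OR_n(x)]\le\delta/2$. Approximate $\alpha g$ with error $\delta/2$, using Lemma~\ref{lem:field}. The degree is $O(\log^2(1/\delta))$ and the expected error is at most $\delta$. The last assertion is Lemma~\ref{lem:or}.
\end{proof}

\section{Size lower bounds for MAJORITY}\label{sec:size}

A polynomial with few monomials, or with small height, is close to a polynomial of low degree on a random small subcube. We can choose the subcube so that MAJORITY restricts to MAJORITY. This turns a degree bound on few variables into a size bound on many.

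\begin{lemma}\label{lem:restrict}
Let $1\le r\le n$, $D\ge0$ and $\eta>0$, and suppose that $\adeg_{\eps+\eta}(\Maj_r)>D$. Let $P$ be a real multilinear polynomial of degree $d$ that $\eps$-approximates $\Maj_n/2$ modulo one. If $P$ has $s$ monomials and height $B$, then
$$s\ge\frac{(n/r)^{D+1}}{2^r(n+1)}\qquad\text{and}\qquad B^2\ge\frac{\eta^2\,(n/(dr))^{D+1}}{2^r(n+1)}.$$
\end{lemma}
\begin{proof}
Choose a uniformly random set $I$ of $r$ coordinates, and a uniformly random assignment $z$ to the others. Let $\mathcal E$ be the event that $|z|=\lceil n/2\rceil-\lceil r/2\rceil$. This is a most likely value of $|z|$, so $\Pr[\mathcal E]\ge1/(n+1)$. On $\mathcal E$, the function $\Maj_n$ restricts to $\Maj_r$. For every set $S$,
$$\Pr\bigl[|S\cap I|>D\bigr]\le\binom{|S|}{D+1}\left(\frac rn\right)^{D+1}.$$

A monomial on the set $S$ has degree greater than $D$ after the restriction only if $|S\cap I|>D$ and $z$ is $1$ on all of $S\setminus I$. This has probability at most
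$$2^{|S|}(r/n)^{D+1}\cdot2^{r-|S|}=2^r(r/n)^{D+1}.$$
Whenever $\mathcal E$ occurs, some such monomial must survive, since $\adeg_\eps(\Maj_r)>D$. A union bound gives the first inequality.

For the second, write $P=\sum_S\widehat P(S)\chi_S$ in the Fourier basis, so that $\sum_S\widehat P(S)^2\le B^2$. Let
$$P^{>}_I=\sum_{S:\,|S\cap I|>D}\widehat P(S)\chi_S.$$
The difference $P-P^>_I$ has degree at most $D$ in the variables of $I$. So whenever $\mathcal E$ occurs, there is $y\in\zo^I$ with $|P^>_I(y,z)|>\eta$. On the other hand, Parseval's identity gives
$$\E_{I,y,z}\,P^>_I(y,z)^2=\sum_S\widehat P(S)^2\Pr\bigl[|S\cap I|>D\bigr]\le B^2(dr/n)^{D+1}.$$
The left-hand side is at least $\eta^22^{-r}/(n+1)$, which proves the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
First let $\eps<1/4$ be fixed. Choose $\eta>0$ with $\eps+\eta<1/4$. For every $D$, Lemma~\ref{lem:or} gives an $r$, independent of $n$, with $\adeg_{\eps+\eta}(\Maj_r)>D$. Lemma~\ref{lem:restrict} then gives $s=\Omega(n^D)$. When $d\le n^{1-\tau}$, it also gives $B^2=\Omega(n^{\tau(D+1)-1})$. Since $D$ is arbitrary, both quantities are $n^{\omega(1)}$.

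Now take $\eps=\eta=1/(10\sqrt n)$, $r=\lfloor\log n\rfloor$ and $D=\lfloor r/2\rfloor$. The function $\Maj_r$ restricts to $\OR_{D+1}$. The alternating sum of $\OR_{D+1}/2$ over its cube is $\pm1/2$, while that of a polynomial of degree at most $D$ is $0$. So an approximation of degree at most $D$ has error at least
$$2^{-D-2}\ge\frac1{4\sqrt n}>\eps+\eta.$$
Thus Lemma~\ref{lem:restrict} applies, with $D+1\ge(\log n)/2$ and $2^r\le n$. It gives $s\ge n^{(1/2-o(1))\log n}$ and, when $d\le n^{1-\tau}$, also $B\ge n^{(\tau/4-o(1))\log n}$.
\end{proof}

\end{document}
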